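\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremD}{Theorem D$'$}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\one}{\mathbf{1}}

\title[Minimal sets on regular curves]{An elementary proof of the classification of minimal sets on regular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi, Wang and Yu classified the minimal sets that carry an invariant probability
measure for group actions on regular curves. They are finite orbits, equicontinuous
Cantor systems, isometric circle actions and split circles. We give a short proof
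that uses neither the structure theory of tame systems nor any theorem on homogeneous
continua. When there is no finite orbit, a selection lemma for open sets with
boundedly many boundary points produces a monotone map from the whole curve onto a
circle. The minimal set is then recovered by taking one-sided limits. The same
construction leads to a free subgroup when there is no invariant measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}
A \emph{regular curve} is a compact connected metric space, with more than one point,
whose open sets with finite boundary form a base. Graphs and dendrites are examples.
Let a group $G$ act on such a space by homeomorphisms. A \emph{minimal set} is a
nonempty closed invariant set in which every orbit is dense.

Minimal sets of a single homeomorphism of a regular curve were studied by Naghmouchi
\cite{Nag}. For groups acting on dendrites, Duchesne and Monod \cite{DM} proved that
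the minimal set is unique when there is no finite orbit. Equicontinuity of minimal
sets on dendrites was proved by Shi and Ye \cite{SY} for amenable groups, and by el
Abdalaoui and Naghmouchi \cite{AN} for actions with a finite orbit. Shi, Xu and Ye
\cite{SXY} extended Margulis' alternative \cite{Mar} from the circle to minimal
actions on totally regular curves.

The classification for all regular curves is due to Shi, Wang and Yu \cite{SWY}. Their
proof rests on four earlier theorems \cite[Theorems 2.8--2.11]{SWY}: tameness of
actions on regular curves \cite{GM}, Glasner's structure theorem for tame minimal
systems \cite{Gl}, connectedness of the fibers of maximal equicontinuous factors of
locally connected systems, and the classification of homogeneous Suslinian continua
\cite{DNTTT}. They then prove a finiteness theorem for fibers, treat connected and
Cantor minimal sets separately, and pass to an auxiliary regular curve in the Cantor
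case. The proof given here needs none of these theorems or steps.

\subsection{Main results.}
We prove Theorems A and B of \cite{SWY} in full. Countability of $G$, which is assumed
there, is not used.

\begin{theoremA}
Consider an action of a group $G$ on a regular curve. When a finite orbit exists,
every infinite minimal set is a Cantor set on which $G$ is equicontinuous. When none
exists, $G$ and all its subgroups of finite index have one and the same minimal set,
and no other. In both cases, an infinite minimal set with only finitely many
components is connected.
\end{theoremA}

The classification itself is the next statement. The circle $S_D$ split over a set $D$
and its collapse map $c\colon S_D\to S^1$ are defined in Subsection~\ref{sub:split}.

\begin{theoremB}
Up to conjugacy, the minimal sets $M$ of $G$-actions on regular curves that carry an
invariant Borel probability measure are exactly the following:
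\begin{enumerate}
\item[(1)] transitive actions on finite sets;
\item[(2)] minimal equicontinuous actions on Cantor sets;
\item[(3)] minimal isometric actions on $S^1$;
\item[(4)] lifts of actions of type \textup{(3)} to $S_D$, where $D\subset S^1$ is
nonempty, countable and invariant.
\end{enumerate}
If $M$ has type \textup{(2)}, it is its own maximal equicontinuous factor, and the
curve contains a finite orbit. If $M$ has type \textup{(3)} or \textup{(4)}, the curve
contains no other minimal set. A system of type \textup{(4)} is a Cantor system with
maximal equicontinuous factor map $c$, which is two-to-one over $D$ and one-to-one
elsewhere.
\end{theoremB}

As a by-product we recover the results of \cite[Section 7]{SWY} that give the first
and third assertions of Theorem D of that paper.

\begin{theoremD}
Suppose that a minimal set $M$ of a $G$-action on a regular curve carries no invariant
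probability. By Theorem~B, this holds if $M$ has infinitely many components and is not
totally disconnected. Then the image of $G$ in $\Homeo(M)$ has a nonabelian free
subgroup, and its centralizer in $\Homeo(M)$ is finite. Moreover, $G$ is not the
restricted wreath product $F_2\wr\mathbb Z$.
\end{theoremD}

Theorem C of \cite{SWY}, on the topology of minimal sets with infinitely many
components, and the example for $F_2$ in Theorem D are independent of the
classification. They are not reproved here.

\subsection{Outline of the proofs.}
For Theorem A we keep two ideas from \cite[Section 3]{SWY}: the invariant minimum cut,
reproved as Lemma~\ref{lem:cut}, and the use of complementary components that
accumulate on $M$. One invariant compact set then gives an invariant clopen cover of
any prescribed mesh, so that no exhaustion, inverse limit or profinite group is needed.

The main new step is the direct construction of the circle in Theorem~\ref{thm:circle}.
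Suppose that there is no finite orbit. Differences of nearby translates of one open set
give connected open sets $V_k$ of small positive measure with boundedly many boundary
points. We identify two points of the curve if, for every $k$, they lie in a common
translate of $V_k$. The quotient is equicontinuous and is disconnected by a finite set,
and this forces it to be a circle. Types (3) and (4) are then obtained together.

The selection lemma behind this construction is of Helly type. A related statement
about connected open sets appears in \cite[Section 3]{SXY}, and connected sets of small
measure are used to define a metric in \cite[Section 5]{SXY}. Moving an arc by
homeomorphisms close to the identity, as in Lemma~\ref{lem:circle}, is a familiar
device for homogeneous continua; see \cite{Jon}. For a single homeomorphism without
periodic points, a monotone circle factor was already known; see
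\cite[Theorem 4.8]{SWY}.

\subsection{Organization of the paper.}
After the preliminaries of Section 2, Theorem A is proved in Section 3. The circle
factor is constructed in Section 4. Section 5 supplies the standard models and
completes the proof of Theorem B. Section 6, on which nothing else depends, proves
Theorem D$'$.

\section{Preliminaries}

From now on $G$ acts by homeomorphisms on a regular curve $(X,d)$.

\subsection{Actions and measures.}
Every nonempty closed invariant set contains a minimal set. An infinite minimal set has
no isolated point and is therefore uncountable. An invariant probability on it has no
atom and has full support. An equicontinuous action on a compact metric space preserves
a compatible metric and a probability measure. Its maps form a totally bounded set for
the uniform metric, by the Arzel\`a--Ascoli theorem.

A factor map is a continuous equivariant surjection, and it is \emph{monotone} if its
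fibers are connected. Points $x,y$ are \emph{proximal} if $\inf_g d(gx,gy)=0$. A factor
map onto an equicontinuous system identifies proximal points.

\subsection{Continua and finite boundaries.}
We use the following textbook facts \cite{Nad}. A regular curve is locally connected,
and so is each of its continuous metric images. In a locally connected continuum, the
components of an open set $U$ are open, are arcwise connected, and have their
boundaries in $\partial U$. Any sequence of subcontinua has a subsequence converging to
a subcontinuum in the Hausdorff metric. The quotient of a compact metric space by a
closed equivalence relation is compact and metrizable. If the classes are connected,
then connected sets have connected preimages.

\begin{lemma}\label{lem:small}
Given $\varepsilon>0$, there is a finite set $F\subset X$ that meets every connected
set of diameter at least $\varepsilon$. In particular, a disjoint family of such sets
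is finite.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many open sets with finite boundary and diameter less than
$\varepsilon$, and let $F$ consist of their boundary points.
\end{proof}

\begin{lemma}[Selection]\label{lem:select}
Let $U_k\subset X$ be open sets with $\sup_k|\partial U_k|<\infty$. After passing to a
subsequence, there are a finite set $F$ and a set $U$, open and closed in
$X\setminus F$, such that every point of $X\setminus F$ has a neighborhood on which
$\one_{U_k}=\one_U$ for all large $k$.
\end{lemma}

\begin{proof}
For a fixed $n$, choose $n$-tuples whose entries include the points of $\partial U_k$.
Pass to a subsequence along which these tuples converge, and along which
$\one_{U_k}(z)$ is eventually constant for each $z$ in a countable dense set. Let $F$
be the set of entries of the limit tuple. A point outside $F$ has a connected open
neighborhood $N$ with $\overline N\cap F=\emptyset$. For large $k$ the set $N$ misses
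$\partial U_k$, so $\one_{U_k}$ is constant on $N$. Since $N$ contains one of the
points $z$, this constant is eventually independent of $k$. Let $U$ be the set of
points of $X\setminus F$ where the eventual value is $1$.
\end{proof}

In this situation we say that $U_k\to U$ \emph{off} $F$. Then $U$ is open and
$\partial U\subset F$. On each compact subset of $X\setminus F$, the sets $U_k$ and $U$
agree for large $k$. By dominated convergence, $\mu(U_k\triangle U)\to0$ for every
nonatomic probability $\mu$.

\subsection{Split circles.}\label{sub:split}
Let $G$ act by isometries on $S^1=\mathbb R/\mathbb Z$, and let $D$ be a countable
invariant set, possibly empty. As in Denjoy's construction, replace each $t\in D$ by an
interval $I_t=[t_-,t_+]$, with summable positive lengths. The result is a circle
$\widehat S$. Let $g$ map $I_t$ affinely onto $I_{gt}$, preserving or reversing
orientation as it does on $S^1$. The resulting bijections of $\widehat S$ preserve or
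reverse the circular order, so they define an action by homeomorphisms.

The \emph{split circle} $S_D$ is the compact invariant set obtained from $\widehat S$
by deleting the interiors of the $I_t$. For $t\notin D$, both $t_-$ and $t_+$ denote
the single point over $t$. The collapse map is $c(t_\pm)=t$. For $t\in D$, the sets
$\{t_+\}\cup c^{-1}(t,t+\varepsilon)$ form a neighborhood base at $t_+$ in $S_D$, and
symmetrically at $t_-$. For $t\notin D$, the sets $c^{-1}(t-\varepsilon,t+\varepsilon)$
form a base at $t_\pm$.

\section{Invariant cuts and finite orbits}

This section proves Theorem A. The first lemma is the uncrossing argument of
\cite[Lemma 3.1]{SWY}.

\begin{lemma}\label{lem:cut}
If $A,B\subset X$ are disjoint nonempty closed invariant sets, then some invariant open
set $U$ with finite nonempty boundary contains $A$ and misses $B$. In particular, $G$
has a finite orbit.
\end{lemma}

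\begin{proof}
By compactness, some open set with finite boundary contains $A$ and misses $B$. Let
$\mathcal U$ be the family of such sets having the fewest boundary points. For
$V,W\in\mathcal U$, the union of $\partial(V\cup W)$ and $\partial(V\cap W)$ lies in
$\partial V\cup\partial W$, and their intersection lies in $\partial V\cap\partial W$.
Hence
\[
|\partial(V\cup W)|+|\partial(V\cap W)|\le|\partial V|+|\partial W|.
\]
Both $V\cup W$ and $V\cap W$ contain $A$ and miss $B$, so $V\cup W\in\mathcal U$. By
second countability, the invariant set $U=\bigcup\mathcal U$ is the union of an
increasing sequence in $\mathcal U$. Lemma~\ref{lem:select} shows that $\one_U$ is
locally constant off a finite set. Thus $\partial U$ is finite, and it is nonempty
because $X$ is connected.
\end{proof}

\begin{proposition}\label{prop:finite}
If $G$ has a finite orbit $A$, then every infinite minimal set $M$ is an equicontinuous
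Cantor system.
\end{proposition}

\begin{proof}
Let $W=\{x:\overline{Gx}\cap M=\emptyset\}$. This invariant set contains every closed
invariant set that misses $M$, and in particular it contains $A$. It is also open.
Indeed, for $x\in W$, apply Lemma~\ref{lem:cut} to $\overline{Gx}$ and $M$. The finite
invariant set $\partial U$ misses $M$, so $\overline U\subset W$.

Let $S$ be the union of the finitely many components of $W$ that meet $A$. It is open
and invariant, and $\overline S\cap W=S$. If $\overline S$ missed $M$, it would lie in
$W$, and $S$ would be a nonempty proper clopen subset of $X$. Hence
$M\subset\overline S$ by minimality.

Fix $\varepsilon>0$ and take $F$ from Lemma~\ref{lem:small}. Let $K$ be the union of
the orbit closures of the finitely many points of $A\cup(F\cap S)$. It is compact and
invariant and misses $M$, so $K\subset\overline S\cap W=S$. Put $\delta=d(K,M)>0$. The
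components $C$ of $S\setminus K$ are permuted by $G$. They miss $F$, so their diameters
are less than $\varepsilon$. Each $\overline C$ meets $K$, for otherwise $C$ would be a
component of $S$ that misses $A$. By Lemma~\ref{lem:small}, only finitely many $C$
therefore come within $\delta/2$ of $M$. Since $M\subset\overline S$, the nonempty sets
$\overline C\cap M$ form a finite closed cover of $M$, and $G$ permutes its members.

The points lying in the largest number of members form a nonempty closed invariant set,
which must be $M$. Each $x\in M$ has a neighborhood meeting only those members that
contain $x$. As all points lie in equally many members, every member is open in $M$.

Thus $M$ has finite invariant clopen covers of arbitrarily small mesh. It is
zero-dimensional without isolated points, so it is a Cantor set. If $\eta$ is a
Lebesgue number of the cover above, then $d(x,y)<\eta$ implies
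$d(gx,gy)<\varepsilon$ for all $x,y\in M$ and $g\in G$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is Proposition~\ref{prop:finite}. Suppose that $G$ has no finite
orbit. Let $H$ have finite index, and let $N\le H$ be normal of finite index in $G$.
Then $N$ has no finite orbit, so it has a unique minimal set $L$ by
Lemma~\ref{lem:cut}. By normality $L$ is $G$-invariant. Every nonempty closed
$N$-invariant set contains $L$, so $L$ is the only minimal set of both $H$ and $G$.

Finally, let $M$ be an infinite minimal set with finitely many components. It is not a
Cantor set, so there is no finite orbit. The stabilizer of a component has finite index
and hence is minimal on $M$. That component is therefore $M$.
\end{proof}

\section{The circle factor}

This section treats actions without a finite orbit. We first give a criterion for
recognizing a circle, then construct the factor, and finally recover the minimal set
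from it.

\subsection{Recognizing the circle.}

\begin{lemma}\label{lem:circle}
Let $G$ act minimally and equicontinuously on a locally connected continuum $Y$.
If $Y\setminus F$ is disconnected for some finite set $F$, then the action is conjugate
to an isometric action on $S^1$.
\end{lemma}

\begin{proof}
Take $F$ as small as possible, and write $Y\setminus F=A\sqcup B$ with $A,B$ open and
nonempty. Fix $y\in F$. Then $y\in\overline A\cap\overline B$, since otherwise $y$
could be removed from $F$ and added to one of the two open sets. Choose a connected
open set $N$ with $N\cap F=\{y\}$, and an arc $I\subset N$ from $A$ to $B$.

Give $Y$ an invariant metric, and let $G_\varepsilon$ be the set of elements that move
every point by less than $\varepsilon$. For small $\varepsilon$ and every
$g\in G_\varepsilon$, the arc $g^{-1}I$ still lies in $N$ and joins $A$ to $B$. It
must pass through $y$. Hence $G_\varepsilon y\subset I$.

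By total boundedness, $G$ is a finite union of sets $hG_\varepsilon$. So finitely many
translates of $I$ cover the dense set $Gy$, and therefore cover $Y$. It follows that
$I$ has nonempty interior in $Y$. Thus some open subset of $Y$ is an open interval. Its
translates cover $Y$, so $Y$ is a compact connected one-manifold, that is, a circle.
Parametrize it by an invariant probability, which is nonatomic and has full support.
In this coordinate $G$ preserves the lengths of arcs.
\end{proof}

\subsection{Construction of the factor.}
Suppose that $G$ has no finite orbit in $X$, and let $M$ be its minimal set. By Theorem
A, \emph{every orbit closure in $X$ contains $M$}. Fix a nonatomic probability $\mu$
with support $M$. Call a sequence of open sets $W_k\subset X$ \emph{thin} if
\[
\sup_k|\partial W_k|<\infty\qquad\text{and}\qquad\mu(W_k)\to0 .
\]
An invariant $\mu$ clearly has the following property, and this is the only way in
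which invariance will be used:
\begin{equation}\label{T}
\text{if $(W_k)$ is thin, then $(g_kW_k)$ is thin for all choices of $g_k\in G$.}
\tag{T}
\end{equation}

\begin{theorem}\label{thm:circle}
If \eqref{T} holds, there is a monotone factor map $P\colon X\to S^1$ onto a minimal
isometric action.
\end{theorem}

\begin{proof}
\emph{Claim 1. There is a thin sequence of connected sets $V_k$ that meet $M$.}

Choose an open set $U$ with finite boundary such that $\overline{U\cap M}$ is a
nonempty proper subset of $M$. By Theorem A, the stabilizer of this subset has infinite
index. So there are translates $U_k$ of $U$ for which the sets $\overline{U_k\cap M}$
are pairwise distinct. By Lemma~\ref{lem:select} we may assume that
$\mu(U_k\triangle U_{k+1})\to0$. One of the open sets
\[
U_k\setminus\overline{U_{k+1}},\qquad U_{k+1}\setminus\overline{U_k}
\]
meets $M$. Otherwise $U_k\cap M$ and $U_{k+1}\cap M$ would differ by a finite set, and
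they would have the same closure because $M$ has no isolated point. Let $V_k$ be a
component of that open set which meets $M$. Then $|\partial V_k|\le2|\partial U|$ and
$\mu(V_k)\to0$.

\smallskip
\noindent\emph{Claim 2. There is $q\in M$ such that every thin sequence of connected
sets $W_k$ with $d(q,W_k)\to0$ satisfies $\diam W_k\to0$.}

Call $p\in M$ exceptional if $p\in\partial W$ for some open set $W$ that has finite
boundary and misses $M$. Fix a countable base of connected open sets. Given such $p$
and $W$, choose a basic set $O$ with $O\cap\partial W=\{p\}$, and a component $C$ of
$O\setminus M$ that meets $W$. Since $C$ misses $\partial W$, we have $C\subset W$. The
set $O\cap\partial C$ is nonempty because $O$ is connected, and it lies in
$O\cap M\cap\overline W=\{p\}$. So the pair $(O,C)$ determines $p$. There are only
countably many such pairs, and we choose $q\in M$ that is not exceptional.

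Suppose that the claim fails for $(W_k)$. Along a subsequence, $\overline{W_k}$
converges to a nondegenerate continuum $L\ni q$, and $W_k\to W$ off a finite set $F$.
Then $L\setminus F\subset W$. Since $L$ has no isolated point, $q\in\overline W$. But
$\mu(W)=0$, so the open set $W$ misses $M$. Thus $q$ is exceptional, a contradiction.

\smallskip
Every orbit meets $V_k$, so the translates of $V_k$ cover $X$. Hence
\[
E_k=\bigcup_{g\in G}gV_k\times gV_k
\]
is an open, symmetric, invariant neighborhood of the diagonal in $X\times X$.

\smallskip
\noindent\emph{Claim 3. For each $j$ we have $E_k\circ E_k\circ E_k\subset E_j$ for all
large $k$.}

Otherwise, for infinitely many $k$, three translates of $V_k$ have a connected union
$W_k$ that lies in no translate of $V_j$. Every orbit accumulates at $q$, so after
translating $W_k$ we may assume that $d(q,W_k)\to0$. The sequence $(W_k)$ is thin by
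\eqref{T}. By Claim 2 it shrinks to $q$. It therefore ends up inside a translate of
$V_j$ containing $q$, a contradiction.

\smallskip
Pass to a subsequence with $E_{k+1}\circ E_{k+1}\circ E_{k+1}\subset E_k$. Then
$\overline{E_{k+1}}\subset E_k$, and
\[
R=\bigcap_kE_k=\bigcap_k\overline{E_k}
\]
is a closed invariant equivalence relation. Let $P\colon X\to Y=X/R$ be the quotient
map. The space $Y$ is a locally connected continuum on which $G$ acts.

\smallskip
\noindent\emph{Claim 4. The map $P$ is monotone, and a finite set disconnects $Y$.}

If $(x,y)\in R$, there are $g_k$ with $x,y\in g_kV_k$. A subsequential limit $L$ of the
continua $g_k\overline{V_k}$ contains $x$ and $y$, and
$L\times L\subset\overline{E_j}$ for every $j$. So $L$ lies in a single fiber, and $P$
is monotone. If $x=q$, then \eqref{T} and Claim 2 give $y=q$. Thus $\{q\}$ is a fiber.

Choose a neighborhood $U$ of $q$, open with finite boundary, whose closure misses some
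other fiber. A fiber that misses $\partial U$ lies in $U$ or in
$X\setminus\overline U$. Therefore $Y\setminus P(\partial U)$ is the disjoint union of
the nonempty open sets $Y\setminus P(X\setminus U)$ and $Y\setminus P(\overline U)$.

\smallskip
\noindent\emph{Claim 5. The action on $Y$ is equicontinuous and minimal.}

Let $d_Y$ be a compatible metric and let $\varepsilon>0$. The continuous function
$\rho(x,y)=d_Y(Px,Py)$ vanishes exactly on $R$. By compactness, $\rho<\varepsilon$ on
some $E_k$, and $\rho\ge\delta$ off this $E_k$ for some $\delta>0$. Since $E_k$ is
invariant, $\rho(x,y)<\delta$ implies $\rho(gx,gy)<\varepsilon$ for every $g$. This is
equicontinuity. For an invariant metric on $Y$, the distance to $P(M)$ is constant on
each orbit closure. Every orbit closure meets $P(M)$, so $Y=P(M)$, which is minimal.

\smallskip
Lemma~\ref{lem:circle} now applies to $Y$.
\end{proof}

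\subsection{One-sided limits.}

\begin{proposition}\label{prop:split}
Let $P\colon X\to S^1$ be a monotone factor map onto a minimal isometric action, and
let $M\subset X$ be a minimal set. Then $M$ is conjugate to $S_D$ for a countable,
possibly empty, invariant set $D\subset S^1$.
\end{proposition}

\begin{proof}
Fix $t\in S^1$. As $\varepsilon\downarrow0$, the connected sets
$P^{-1}(t,t+\varepsilon)$ decrease and have empty intersection. They eventually miss
any given finite set, so their diameters tend to zero by Lemma~\ref{lem:small}. Their
closures therefore shrink to a point $t^+\in P^{-1}(t)$. They all meet $M$, because
$P(M)=S^1$, and so $t^+\in M$. Define $t^-$ in the same way from the left. An element
$g$ sends $t^\pm$ to $(gt)^\pm$ if it preserves the orientation of $S^1$, and to
$(gt)^\mp$ otherwise.

The set $D=\{t:t^-\ne t^+\}$ is thus invariant. The fibers over $D$ are disjoint
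nondegenerate continua, so $D$ is countable by Lemma~\ref{lem:small}. The map
\[
\varphi\colon S_D\to M,\qquad\varphi(t_\pm)=t^\pm,
\]
is equivariant and injective. It sends $c^{-1}(t,t+\varepsilon)$ into
$P^{-1}(t,t+\varepsilon)$, which shrinks to $t^+$, and likewise on the left. Hence it
is continuous. Its image is compact and invariant, so it equals $M$, and $\varphi$ is a
conjugacy.
\end{proof}

\section{Models for the four types}

It remains to realize each type and to check the properties of split circles. These
constructions are standard; compare \cite[Section 5]{SWY}. A finite transitive $G$-set
is a minimal set in the cone over it, and a system of type (3) is itself a regular
curve. Systems of types (1)--(3) are equicontinuous, so they carry invariant
probabilities.

\subsection{Equicontinuous Cantor systems.}
Let $Z$ have type (2), with an invariant metric. For $n\ge1$, put two points in the
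same class of a partition $\mathcal P_n$ if a finite chain with steps less than $1/n$
joins them, and let $\mathcal P_0=\{Z\}$. These partitions are finite, clopen and
invariant, and each refines the preceding one. Any given finite clopen partition is
refined by $\mathcal P_n$ for large $n$, so the meshes tend to zero.

Joining each member of $\mathcal P_{n+1}$ to the member of $\mathcal P_n$ containing it
gives a locally finite tree on which $G$ acts. Its end compactification is a regular
curve, since points of the tree have small neighborhoods with finite boundary and ends
have small neighborhoods with one boundary point. An end is a nested sequence of
classes, and taking its intersection conjugates the space of ends to $Z$.

\subsection{Split circles over minimal actions.}\label{sub:model}
Let $S_D$ have type (4). It is a closed invariant subset of the regular curve
$\widehat S$. Since $D$ is countable, the points over $S^1\setminus D$ are dense in
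$S_D$. A nonempty closed invariant subset of $S_D$ maps onto $S^1$, so it contains all
these points. Hence $S_D$ is minimal. Since $D$ is dense, $S_D$ contains no arc, and
so it is a Cantor set. Lebesgue measure lifts to an invariant probability, because $c$
is one-to-one off a countable set.

Each $t\in D$ has an infinite orbit, so the lengths of the intervals $I_{gt}$ have
infimum zero. Thus $t_-$ and $t_+$ are proximal. It follows that $S_D$ is not
equicontinuous and that every equicontinuous factor map factors through $c$. So $c$ is
the maximal equicontinuous factor map.

\begin{proof}[Proof of Theorem B]
Let $M$ carry an invariant probability $\mu$. If the curve contains a finite orbit,
then $M$ has type (1) or (2) by Theorem A. If it does not, then $M$ is the only minimal
set and $\mu$ satisfies \eqref{T}. By Theorem~\ref{thm:circle} and
Proposition~\ref{prop:split}, $M$ then has type (3) or (4), according as $D$ is empty
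or not. A system of type (3) or (4) is neither finite nor an equicontinuous Cantor
system. So the type of $M$ determines which of the two cases holds, and the assertions
about the ambient curve follow. An equicontinuous system is its own maximal
equicontinuous factor. The realizations and the properties of type (4) were established
above.
\end{proof}

\section{Minimal sets without an invariant measure}

When no invariant measure exists, \eqref{T} must fail, and its failure gives
contraction. This replaces the analysis of affine actions in \cite[Section 7]{SWY}.
The ping-pong step follows \cite{Mar} and \cite[Theorem 7.5]{SWY}, and the deduction
for the wreath product is that of \cite[Proposition 7.8]{SWY}.

\begin{proof}[Proof of Theorem D$'$]
Finite and equicontinuous systems carry invariant probabilities, so $G$ has no finite
orbit by Theorem A. Choose a nonatomic probability $\mu$ whose support is the perfect
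set $M$. Call a tuple of points of $M$ \emph{almost periodic} if it lies in a minimal
set of the diagonal action.

\smallskip
\noindent\emph{Claim 1. The number of distinct entries of an almost periodic tuple is
bounded.}

If \eqref{T} held, Section 4 would give $M$ type (3) or (4), and hence an invariant
probability. So there are a thin sequence $(W_k)$ and $g_k\in G$ with
$\inf_k\mu(g_kW_k)>0$. Apply Lemma~\ref{lem:select} to both sequences. The limit of
$g_kW_k$ has positive measure, so some open set $O$ meeting $M$ lies in $g_kW_k$ for
all large $k$. The limit of $W_k$ off a finite set $F$ has measure zero and so misses
$M$. Hence the sets $g_k^{-1}(O\cap M)\subset W_k\cap M$ eventually lie in every
neighborhood of $F$.

Among any $|F|+1$ points of $O\cap M$, two are therefore proximal. Finitely many
translates of $O$ cover $M$, and proximal entries of an almost periodic tuple are
equal. The claim follows.

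\smallskip
Let $a$ be an almost periodic tuple with as many distinct entries as possible, and let
$A$ be its set of entries. If $c_1,\dots,c_l$ are distinct homeomorphisms of $M$
commuting with $G$, then the tuple $(c_1x,\dots,c_lx)$ is almost periodic for $x\in M$.
Its entries are distinct by minimality. So the centralizer has at most $|A|$ elements.

\smallskip
\noindent\emph{Claim 2. If each of the open sets $U,V\subset X$ contains a translate of
$A$, then $s(M\setminus V)\subset U$ for some $s\in G$.}

For any tuple $e$ in $M$, the orbit closure of $(a,e)$ contains a minimal set. This set
projects onto the orbit closure of $a$, so it contains a point $(a,e')$. By maximality,
the entries of $e'$ lie in $A$. Thus every finite subset of $M$ can be moved into $U$,
and likewise into $V$.

Shrink $U$ so that its boundary is finite. Let $(x_i)$ be dense in $M$, and choose
$h_k\in G$ with $x_1,\dots,x_k\in h_kU$. Along a subsequence, $h_kU\to U'$ off a finite
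set $F'$, and density gives $M\setminus F'\subset U'$. Choose $h$ with
$h(F'\cap M)\subset V$. The compact set $h^{-1}(M\setminus V)$ lies in
$M\setminus F'$, and hence in $h_kU$ for large $k$. Take $s=h_k^{-1}h^{-1}$.

\smallskip
No group is a finite union of cosets of subgroups of infinite index \cite{Neu}. As all
orbits are infinite, $A$ can thus be moved off any finite set. Choose disjoint open
sets $U_\pm,V_\pm$, each containing a translate of $A$, that all miss a point $y\in M$.
Claim 2 gives $s,t\in G$ with $s^{\pm1}(M\setminus U_\mp)\subset U_\pm$ and
$t^{\pm1}(M\setminus V_\mp)\subset V_\pm$. A nontrivial reduced word in $s,t$ moves $y$
into one of the four sets. So $s$ and $t$ freely generate a subgroup of $\Homeo(M)$.

Finally, suppose that $G=F_2\wr\mathbb Z$. The base $\bigoplus_{\mathbb Z}F_2$
preserves no probability on $M$, since averaging over $\mathbb Z$ would give a
$G$-invariant one. By weak$^*$ compactness, some finitely generated subgroup $H$ of the
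base preserves none. Let $N\subset M$ be $H$-minimal. It carries no $H$-invariant
probability, so by Theorem A the group $H$ has no finite orbit and $N$ is its only
minimal set. A conjugate $H'$ of $H$ by a large shift commutes with $H$, and therefore
preserves $N$. It acts on $N$ through the centralizer of $H$, which we have shown to be
finite. So $H'$ has a finite orbit, and hence so does $H$, a contradiction.
\end{proof}

\end{document}
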